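# Sharp partial regularity for the three-dimensional Cahn–Hilliard equation with logarithmic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is a long-standing open question whether solutions of the three-dimensional Cahn–Hilliard equation with logarithmic potential can reach the pure phases. We prove a theorem of Caffarelli–Kohn–Nirenberg type. For every weak solution, the space-time set where a pure phase is attained has parabolic Hausdorff dimension at most 1. Its projection on the time axis is $\mathcal H^{1/4}$-null, and each of its time slices is $\mathcal H^1$-null. This holds for Neumann and for dynamic boundary conditions, with or without a bounded external field. In this class all three exponents are optimal: we construct a bounded field that drives a constant state to a pure phase on a set of exactly these dimensions. As an application, we identify the multiplier left undetermined in the optimality system of Colli, Gilardi and Sprekels.

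## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded, connected, smooth domain with boundary $\Gamma$. Put $Q=\Omega\times(0,T)$, $\Gamma_T=\Gamma\times(0,T)$ and $V=H^1(\Omega)$. We consider

$$\partial_ty=\Delta w,\qquad w=-\Delta y+f'(y)-g\quad\text{in }Q,\qquad \partial_nw=0\quad\text{on }\Gamma_T,\tag{1.1}$$

with one of the following conditions on $\Gamma_T$:

$$\text{(N)}\quad\partial_ny=0,\qquad\qquad \text{(D)}\quad\partial_ty-\Delta_\Gamma y+\partial_ny+f_\Gamma'(y)=u .$$

The main example is the logarithmic potential

$$f_{\log}(r)=(1+r)\log(1+r)+(1-r)\log(1-r)-\kappa r^2 .$$

We make two assumptions.

* **(H1)** $f\in C^2(-1,1)$, $f''\ge-\theta$, and $|f'(r)|\ge c_0\log\frac1{1-|r|}-C_0$ with $c_0>0$. In case (D), also $f_\Gamma\in C^2(-1,1)$, $f_\Gamma''\ge-\theta$ and $|f'|\le C_0(|f_\Gamma'|+1)$.
* **(H2)** $g\in L^\infty(Q)\cap H^1(0,T;V^*)$. In case (D), also $u\in L^\infty(\Gamma_T)\cap H^1(0,T;L^2(\Gamma))$.

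A *weak solution* satisfies the equations in the usual variational sense, with $|y|<1$ a.e. and

$$y\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega)),\quad w\in L^2(0,T;V),\quad f'(y)\in L^2(Q).$$

In case (D) its trace $y_\Gamma$ must also belong to $H^1(0,T;L^2(\Gamma))\cap L^2(0,T;H^2(\Gamma))$, with $|y_\Gamma|<1$ a.e. and $f'_\Gamma(y_\Gamma)\in L^2(\Gamma_T)$. For existence and uniqueness when $g=0$, see [1, 4, 15].

Weak solutions are continuous for $t>0$ (Lemma 1). Define the *singular set*, its slices and the set of singular times by

$$S=\{(x,t)\in\overline\Omega\times(0,T]:|y(x,t)|=1\},\qquad S_t=\{x:(x,t)\in S\},\qquad \mathcal T=\{t:S_t\neq\emptyset\}.$$

The set $S$ is relatively closed, and away from it the nonlinearity is locally nonsingular. The *strict separation property* is the statement $S=\emptyset$.

### Previous results

For the unforced equation with $f_{\log}$, strict separation holds in two dimensions by Miranville and Zelik [15]. See Gal and Poiatti [11] for more general potentials. In three dimensions it holds for several modified problems:

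* the viscous equation [4, 15];
* sufficiently strong algebraic singularities [13, 15];
* the nonlocal equation [18];
* a relaxed model [7].

For the classical three-dimensional equation with $f_{\log}$, it is known that $\mathcal T$ has Lebesgue measure zero (see [12], which also covers anisotropic energies). It is also known that there are no singular times after some finite time: see Abels and Wilke [1], and [10] for a dynamic boundary condition. I know of no earlier bound on the dimension of $S$ or $\mathcal T$.

Contact sets have been estimated for second-order liquid crystal models [9, 21]. If the domination condition in (H1) is dropped, solutions with a dynamic boundary condition can reach $\pm1$ on $\Gamma$ [16].

The lack of separation is the main obstacle in the optimal control of (1.1). It forces a restriction to two dimensions [3] or to regular potentials [6]. Colli, Gilardi and Sprekels [5] treated singular potentials in three dimensions. In their adjoint equation, however, the product $f''(y)q$ is replaced by an abstract functional that they could not identify.

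### New results

We use the parabolic distance $d((x,t),(x',t'))=|x-x'|+|t-t'|^{1/4}$, and write $\dim_d$ for the corresponding Hausdorff dimension. Note that $\dim_dQ=7$.

**Theorem A (partial regularity).** *Assume (H1) and (H2). Every weak solution of (1.1) with (N) or (D) has the following properties.*

1. *$\mathcal H^1(S_t)=0$ for every $t\in(0,T]$.*
2. *$\mathcal H^{1/4}(\mathcal T)=0$.*
3. *$S$ has zero parabolic 1-capacity: $\iint d(z,z')^{-1}\,d\nu(z)\,d\nu(z')=\infty$ for every Borel probability measure $\nu$ on $S$. In particular, $\dim_dS\le1$.*

*In case (D), $S$ does not meet $\Gamma\times(0,T]$.*

**Theorem B (loss of separation and sharpness).** *Let $f=f_{\log}$. There are a field $g\in L^\infty(Q)\cap H^1(0,T;V^*)$ with compact support in $Q$, and a weak solution of (1.1) that is constant outside a compact subset of $Q$, such that*

$$\dim_dS=1,\qquad\dim_{\mathcal H}\mathcal T=\tfrac14,\qquad \dim_{\mathcal H}S_{t_0}=1\ \text{ for some }t_0 .$$

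*This solution satisfies (N), and it also satisfies (D) with a constant $u$.*

In two dimensions, (H1) and (H2) imply $S=\emptyset$ (Remark 5). So under the same hypotheses, strict separation holds in dimension two and fails in dimension three.

The third result concerns the boundary control problem of [5]. Its precise statement is in Section 6.

**Theorem C (informal statement).** *Under (H1), the multiplier in the optimality system of [5] is the unique continuous extension of the products $f''(\bar y)q$ and $f_\Gamma''(\bar y_\Gamma)q_\Gamma$ from the complement of $S$.*

**What is not proved.** The field in Theorem B is discontinuous on $S$. Whether $S=\emptyset$ when $g=0$ remains open. Theorem B shows that a proof must use more than the estimates that remain valid under (H2). We also do not prove that the adjoint state is unique.

**Method.** At a singular point, averages of $|w|$ over time intervals of length $2^{-J}$ grow at least linearly in $J$. The gradient flow structure gives $\nabla w$ half a time derivative in the Besov space $B^{1/2}_{2,\infty}$. Regularity of this kind is known for abstract evolution inequalities; see Savaré [19]. It does not make the dyadic time increments of $w$ summable. But when they are integrated against a sufficiently diffuse measure, they tend to zero. Their sum is then $o(J)$, which contradicts the linear growth.

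Theorem B uses the exact scale invariance of $\partial_th+\Delta^2h=\Delta\log h$. Its Cantor construction is in the spirit of Scheffer's examples [20] showing the sharpness of [2]. Designing a solution first and reading off the data afterwards is also the approach of Pierre and Schmitt [17].

## 2. Estimates for weak solutions

Absorbing constants into $g$ and $u$, we may assume $f'(0)=f'_\Gamma(0)=0$. The functions $\beta(r)=f'(r)+\theta r$ and $\beta_\Gamma(r)=f'_\Gamma(r)+\theta r$ are then nondecreasing, vanish at $0$, and tend to $\pm\infty$ at $\pm1$. The spatial mean $m\in(-1,1)$ of $y$ is constant in time.

*In case (N), all integrals over $\Gamma$ below are omitted.* Let $\mathcal V=V$ in case (N) and $\mathcal V=\{v\in V:v|_\Gamma\in H^1(\Gamma)\}$ in case (D). Let $\mathcal V_0$ be the subspace of functions with zero mean over $\Omega$. Let $\mathcal N$ be the inverse of the Neumann operator $-\Delta$ on mean-zero elements. Put

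$$(v,z)_\varepsilon=\int_\Omega\nabla\mathcal Nv\cdot\nabla\mathcal Nz+\varepsilon\int_\Omega vz+\int_\Gamma vz,\qquad [v,z]=\int_\Omega\nabla v\cdot\nabla z+\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma z,$$

and $|v|_\varepsilon^2=(v,v)_\varepsilon$. The form $[\cdot,\cdot]$ is coercive on $\mathcal V_0$.

For Section 6 we also allow a viscosity $\varepsilon\in[0,1]$. This means that $\varepsilon\partial_ty$ is added to the expression for $w$, and that $\partial_ty\in L^2(Q)$ if $\varepsilon>0$. Write $y'$ for the time derivative, including its boundary component in case (D), and $w^\Omega$ for the mean of $w$. Since $w-w^\Omega=-\mathcal N\partial_t y$, we have for a.e. $t$

$$(y',v)_\varepsilon+[y,v]+\int_\Omega\beta(y)v+\int_\Gamma\beta_\Gamma(y)v=\langle F,v\rangle\qquad\text{for all }v\in\mathcal V_0 .\tag{2.1}$$

Here $\langle F,v\rangle=\int_\Omega(\theta y+g)v+\int_\Gamma(\theta y+u)v$, so $F\in H^1(0,T;\mathcal V^*)$.

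Fix $\sigma\in(0,T)$. The first lemma is standard. We include the proof because of the forcing and the uniformity in $\varepsilon$.

**Lemma 1.** *We have*

$$\operatorname*{ess\,sup}_{(\sigma,T)}\big(|y'|_\varepsilon+\|w\|_V+\|y\|_{H^2}\big)+\int_\sigma^T\big(\|y'\|_{\mathcal V}^2+\|w\|_{H^3}^2\big)\,dt\le C,\tag{2.2}$$

$$|y(x,t)-y(x',t')|\le C\big(|x-x'|^{1/2}+|t-t'|^{1/4}\big)\quad\text{on }\overline\Omega\times[\sigma,T].\tag{2.3}$$

*The constant depends only on $\sigma,\Omega,T,f,f_\Gamma,m$, the norms in (H2), and a bound for $\int_0^T|y'|_\varepsilon^2\,dt$.*

*Proof.* Let $D_a$ be the forward difference quotient in time with step $a$. Apply $D_a$ to (2.1) and take $v=D_ay$. Monotonicity gives

$$\frac d{dt}|D_ay|_\varepsilon^2+[D_ay,D_ay]\le C\|D_aF\|_{\mathcal V^*}^2 .$$

Multiply by $t$, integrate, and let $a\to0$. This proves both bounds on $y'$, and hence $\|\nabla w\|_{L^2}\le C$ a.e. on $(\sigma,T)$.

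Next take $v=y-m$ in (2.1). Use the elementary inequality $\beta(r)(r-m)\ge c|\beta(r)|-C$ and its analogue for $\beta_\Gamma$. Since $y,g,u$ are bounded, we obtain $\int_\Omega|\beta(y)|+\int_\Gamma|\beta_\Gamma(y)|\le C$. Therefore

$$\int_\Omega w=\int_\Omega(f'(y)-g)+\int_\Gamma(\partial_ty+f_\Gamma'(y)-u)$$

is bounded, and $\|w\|_V\le C$. The $H^3$ bound follows from $\Delta w=\partial_ty$ and $\partial_nw=0$.

For a.e. $t\in(\sigma,T)$ we now have

$$-\Delta y+\beta(y)=G,\qquad\text{and in case (D)}\qquad\partial_ny-\Delta_\Gamma y+\beta_\Gamma(y)=G_\Gamma ,$$

with $G$ and $G_\Gamma$ bounded in $L^2$. Test with $\beta_n(y)$, where $\beta_n=\max(-n,\min(\beta,n))$. By (H1), $\beta_\Gamma\beta_n\ge c\beta_n^2-C$. It follows that $\|\beta(y)\|_{L^2}+\|\Delta y\|_{L^2}\le C$. This gives the $H^2$ bound in case (N).

In case (D), test the boundary equation with truncations of $\beta_\Gamma(y)$. This gives $\|y\|_{H^2(\Gamma)}\le C(1+\|\partial_ny\|_{L^2(\Gamma)})$. Dirichlet regularity, the trace theorem and interpolation then yield

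$$\|y\|_{H^2(\Omega)}\le C\big(1+\|\partial_ny\|_{L^2(\Gamma)}\big)\le\tfrac12\|y\|_{H^2(\Omega)}+C .$$

Finally, (2.3) follows from $H^2\subset C^{0,1/2}$, from $\|y(t)-y(t')\|_V\le C|t-t'|^{1/2}$, and from Agmon's inequality $\|v\|_\infty^2\le C\|v\|_{H^1}\|v\|_{H^2}$. ∎

From here until Section 6 we take $\varepsilon=0$.

**Lemma 2 (half a time derivative).** *For $0<\tau\le T-\sigma$,*

$$\iint_{s,t\in(\sigma,T),\ |t-s|\le\tau}\|\nabla w(t)-\nabla w(s)\|_{L^2}^2\,dt\,ds\le C\tau^2 .$$

*Proof.* Let $\hat\beta$ and $\hat\beta_\Gamma$ be the primitives of $\beta$ and $\beta_\Gamma$ that vanish at $0$. Set

$$E(t)=\tfrac12[y,y]+\int_\Omega\hat\beta(y)+\int_\Gamma\hat\beta_\Gamma(y),\qquad \langle P(t),v\rangle=\langle F(t),v\rangle-(y'(t),v)_0 .$$

The energy $E$ is finite a.e., because $0\le\hat\beta(r)\le r\beta(r)$ and likewise for $\hat\beta_\Gamma$. By (2.1) and convexity, for $s,t$ in a set of full measure,

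$$E(t)-E(s)\ge\langle P(s),y(t)-y(s)\rangle .\tag{2.4}$$

By Lemma 1, $P\in L^\infty(\sigma,T;\mathcal V_0^*)$ and $y\in H^1(\sigma,T;\mathcal V)$. Using (2.4) also with $s$ and $t$ exchanged, we see that $E$ has an absolutely continuous representative. Letting $t\to s$ from both sides gives $E'=\langle P,y'\rangle$ a.e.

Thus, for a.e. $s\in(\sigma,T-\tau)$, (2.4) says that $\int_s^{s+\tau}\langle P(t)-P(s),y'(t)\rangle\,dt\ge0$. Consequently

$$2\int_s^{s+\tau}(y'(t)-y'(s),y'(t))_0\,dt\le2\int_s^{s+\tau}\langle F(t)-F(s),y'(t)\rangle\,dt\le\tau\int_s^{s+\tau}R\,dt,$$

where $R=\|F'\|^2_{\mathcal V^*}+\|y'\|_{\mathcal V}^2\in L^1(\sigma,T)$. By the identity $2(a-b,a)=|a-b|^2+|a|^2-|b|^2$,

$$\int_s^{s+\tau}|y'(t)-y'(s)|_0^2\,dt\le\int_0^\tau\big(|y'(s)|_0^2-|y'(s+a)|_0^2\big)\,da+\tau\int_s^{s+\tau}R\,dt .$$

Integrate over $s\in(\sigma,T-\tau)$. The first term on the right telescopes and contributes at most $\tau^2\operatorname{ess\,sup}|y'|_0^2$. The second contributes at most $\tau^2\|R\|_{L^1}$. The remaining pairs, with $s,t>T-\tau$, contribute at most $C\tau^2$ by (2.2). The lemma follows because $\|\nabla w(t)-\nabla w(s)\|_{L^2}\le|y'(t)-y'(s)|_0$. ∎

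**Lemma 3 (separation on the boundary).** *In case (D) there is $\delta\in(0,1)$ such that $|y|\le1-\delta$ on $\Gamma\times[\sigma,T]$.*

*Proof.* We work on $(\sigma/2,T)$, where $G=w+\theta y+g$ is bounded in $L^6(\Omega)$. Let $\psi(t)$ solve $-\Delta\psi=|G|$ with $\psi|_\Gamma=0$. Then $\psi\ge0$. Moreover $|\partial_n\psi|\le C$, because $W^{2,6}(\Omega)\subset C^1(\overline\Omega)$.

For $0<\eta<\min(1,1/T)$ put

$$z=\big(y-\psi-1+\eta(t-\sigma/2)\big)_+ .$$

Where $z>0$ we have $y>1-\eta T>0$, so $-\Delta(y-\psi)\le-\beta(y)\le0$ there. Multiplying by $z$ and integrating by parts gives

$$\int_\Gamma z\,\partial_ny\ge\int_\Gamma z\,\partial_n\psi\ge-C\int_\Gamma z .$$

Testing (D) with $z$ now yields

$$\frac12\frac d{dt}\int_\Gamma z^2\le\big(C-\beta_\Gamma(1-\eta T)\big)\int_\Gamma z ,$$

with $C$ independent of $\eta$. For small $\eta$ the right side is nonpositive. Since $z(\sigma/2)=0$, we get $y\le1-\eta\sigma/2$ on $\Gamma\times[\sigma,T]$. The lower bound is proved in the same way. ∎

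## 3. The chemical potential near a singular point

Let $S^\sigma=S\cap\{t\ge\sigma\}$, which is compact. Let $U(t)$ be the extension of $w(t)-w^\Omega(t)$ to $\mathbb R^3$ by a fixed linear operator that is bounded on $H^1$ and on $H^3$. By Lemma 1,

$$U\in L^\infty(\sigma,T;H^1(\mathbb R^3))\cap L^2(\sigma,T;H^3(\mathbb R^3)).$$

For $0<a\le1$, the kernel of the Neumann heat semigroup $e^{a\Delta}$ is a probability density. It is bounded on $\overline\Omega\times\overline\Omega$ by $Ca^{-3/2}e^{-|x-x'|^2/(Aa)}$ for some $A>0$ [8, §3.2]. Put

$$k(x)=\int_0^1a^{-3/2}e^{-|x|^2/(Aa)}\,da,\qquad k_\rho(x)=\rho^{-3}k(x/\rho).$$

The function $k$ is radial and belongs to $L^1\cap L^2(\mathbb R^3)$.

**Lemma 4.** *There are constants $c,C,\rho_0>0$ and a set $\mathcal G\subset[\sigma,T]$ of full measure such that*

$$(k_\rho*|U(s)|)(x)\ge c\log\frac1\rho-C$$

*whenever $(x,t)\in S^\sigma$, $0<\rho\le\rho_0$, $s\in\mathcal G$ and $|s-t|\le\rho^8$.*

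*Proof.* Let $\mathcal G$ be the set of times $s$ at which the equations hold, the pointwise-in-time bounds of (H2) and (2.2) hold, and $U(s)\in H^3$. Take $\delta$ from Lemma 3 in case (D), and $\delta=1/2$ in case (N). Let $\Theta$ be smooth, concave and nondecreasing on $[0,\infty)$, equal to the identity on $[0,\delta/4]$ and constant on $[\delta/2,\infty)$. For $s\in\mathcal G$ set

$$h=\Theta(1-|y(s)|),\qquad\lambda=\Theta'(1-|y(s)|)\,|\beta(y(s))| .$$

Then $h,\lambda\ge0$ and $h\in H^2(\Omega)$. Also $\partial_nh=0$ under either boundary condition. By concavity and (1.1),

$$\Delta h\le\Theta'(1-|y|)\operatorname{sgn}(y)\,\big(w+\theta y+g-\beta(y)\big)\le|U(s)|+C-\lambda .$$

Let $K_\rho=\rho^{-2}\int_0^{\rho^2}e^{a\Delta}\,da$, which maps $L^2(\Omega)$ into $C(\overline\Omega)$. Its kernel is a probability density bounded by $Ck_\rho(x-x')$. Everywhere on $\overline\Omega$,

$$K_\rho\Delta h=\rho^{-2}\big(e^{\rho^2\Delta}h-h\big)\ge-\rho^{-2}h .$$

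Since $|y(x,t)|=1$ and $|s-t|\le\rho^8$, estimate (2.3) gives $h(x)\le C\rho^2$. Therefore

$$C\,(k_\rho*|U(s)|)(x)\ge (K_\rho\lambda)(x)-C .$$

For a large fixed $R$, the kernel of $K_\rho$ at $x$ has at least half of its mass in $B(x,R\rho)$. In that ball, (2.3) gives $1-|y(s)|\le C\rho^{1/2}$. For small $\rho$, (H1) then gives $\lambda\ge\frac{c_0}2\log\frac1\rho-C$ a.e. in the ball. ∎

If $t\in\mathcal G$, then $U(t)$ is bounded. Lemma 4 with $s=t$ then shows that $t\notin\mathcal T$. This recovers the known fact that $\mathcal T$ has Lebesgue measure zero.

## 4. Proof of Theorem A

The statement about the boundary is Lemma 3. For the other statements it suffices to consider $S^\sigma$ for each $\sigma>0$.

We use Frostman's lemma [14, Ch. 8]: a compact metric space of positive $\alpha$-dimensional Hausdorff measure carries a probability measure $\nu$ with $\nu(B_r)\le Cr^\alpha$ for all balls $B_r$ of radius $r$. For a finite measure $\mu$ on $\mathbb R^3$ write

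$$\mathcal E_r(\mu)=\iint\frac{d\mu(x)\,d\mu(x')}{|x-x'|+r}.$$

### 4.1. Time slices

Fix $t\in[\sigma,T]$. Choose $s_n\in\mathcal G$ with $s_n\to t$ and $|U(s_n)|\rightharpoonup Z$ in $H^1(\mathbb R^3)$. Since $k_\rho\in L^2$, Lemma 4 gives

$$k_\rho*Z\ge c\log\frac1\rho-C\quad\text{on }S_t,\qquad 0<\rho\le\rho_0.\tag{4.1}$$

Suppose $\mathcal H^1(S_t)>0$. Let $\mu$ be a probability measure on $S_t$ with $\mu(B_r)\le Cr$. Summing over dyadic annuli gives $\mathcal E_\rho(\mu)\le C\log(1/\rho)$ for small $\rho$.

The function $k*k$ is radial, bounded and integrable. Newton's theorem and scaling therefore give

$$(k_\rho*k_\rho*|\cdot|^{-1})(x)\le \frac{C}{|x|+\rho}.$$

By the duality between $\dot H^1$ and $\dot H^{-1}$,

$$\int k_\rho*Z\,d\mu=\int Z\,(k_\rho*\mu)\,dx\le C\|\nabla Z\|_{L^2}\,\mathcal E_\rho(\mu)^{1/2}\le C\Big(\log\frac1\rho\Big)^{1/2}.$$

This contradicts (4.1) as $\rho\to0$, and proves statement 1.

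**Remark 5.** Lemmas 1–4 and (4.1) also hold in two dimensions, with the two-dimensional heat kernel. There $\|k_\rho\|_{H^{-1}}\le C(\log\frac1\rho)^{1/2}$, so (4.1) cannot hold at any point. Hence $S=\emptyset$. This is the theorem of [15], extended to the forcing (H2).

### 4.2. A dyadic inequality

Let $\mathcal D_j$ be the $j$-th dyadic partition of $[\sigma,T]$, consisting of $2^j$ intervals of equal length. Let $I_j(t)\in\mathcal D_j$ be the interval that contains $t$. For a dyadic interval $I$ define

$$U_I=\frac1{|I|}\int_IU\,ds,\qquad O_I(x)=\frac1{|I|}\int_I|U(x,s)-U_I(x)|\,ds,$$

$$a_I=\frac1{|I|}\int_I\|U-U_I\|_{H^1}^2\,ds,\qquad b_I=\int_I\|U\|_{H^3}^2\,ds .$$

The functions $U_I$ and $O_I$ are bounded and continuous, and $\int_I\|U-U_I\|_{H^3}^2\,ds\le b_I$. By the inequalities of Jensen and Poincaré,

$$a_I\le \frac C{|I|^2}\int_I\int_I\|\nabla w(t)-\nabla w(s)\|_{L^2}^2\,dt\,ds .$$

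Lemmas 1 and 2 thus give

$$\sum_{I\in\mathcal D_j}(a_I+b_I)\le C\qquad\text{uniformly in }j.\tag{4.2}$$

If $I'$ is one of the two halves of $I$, then $|U_{I'}-U_I|\le2O_I$. Hence

$$\frac1{|I_J(t)|}\int_{I_J(t)}|U(s)|\,ds\le|U_{[\sigma,T]}|+2\sum_{j=0}^JO_{I_j(t)} .$$

Now average Lemma 4 over $s\in I_J(t)$, with $\rho=\rho_J:=(2^{-J}(T-\sigma))^{1/8}$. For all sufficiently large $J$ we obtain

$$cJ\le\sum_{j=0}^J\big(k_{\rho_J}*O_{I_j(t)}\big)(x)\qquad\text{for every }(x,t)\in S^\sigma .\tag{4.3}$$

### 4.3. Singular times

Suppose that the compact set $\mathcal T^\sigma=\mathcal T\cap[\sigma,T]$ has positive $\mathcal H^{1/4}$ measure. Let $\nu$ be a probability measure on it with $\nu(I)\le C|I|^{1/4}$ for all intervals $I$.

The inequality $\|\phi\|_\infty\le C\|\phi\|_{H^1}^{3/4}\|\phi\|_{H^3}^{1/4}$ and Hölder's inequality in time give

$$\|O_I\|_\infty\le C\,a_I^{3/8}\,b_I^{1/8}\,|I|^{-1/8}.$$

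Let $A_j$ be the union of the intervals of $\mathcal D_j$ that meet $\mathcal T^\sigma$. We use $\nu(I)|I|^{-1/8}\le C\nu(I)^{1/2}$, then Hölder's inequality with exponents $2,\frac83,8$, and then (4.2):

$$\int\|O_{I_j(t)}\|_\infty\,d\nu(t)\le C\sum_{I\in\mathcal D_j,\ I\subset A_j}\nu(I)^{1/2}a_I^{3/8}b_I^{1/8}\le C\Big(\int_{A_j}\|U\|_{H^3}^2\,ds\Big)^{1/8}.$$

Since $\mathcal T^\sigma$ is a compact Lebesgue null set, $|A_j|\to0$. So the right side tends to $0$ as $j\to\infty$.

On the other hand, (4.3) implies $cJ\le\|k\|_{L^1}\sum_{j\le J}\|O_{I_j(t)}\|_\infty$ for every $t\in\mathcal T^\sigma$. Integrating against $\nu$ gives $cJ\le o(J)$, a contradiction. This proves statement 2.

### 4.4. The space-time singular set

We need a trace inequality. For $\phi\in H^3(\mathbb R^3)$, a finite measure $\mu$ and $r>0$,

$$\int|\phi|\,d\mu\le C\big(\|\phi\|_{H^1}^2+r^4\|\phi\|_{H^3}^2\big)^{1/2}\,\mathcal E_r(\mu)^{1/2}.\tag{4.4}$$

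To prove it, note that the integrable function $|\xi|^{-2}(1+r^2|\xi|^2)^{-1}$ is the Fourier transform of

$$G_r(x)=\frac{1-e^{-|x|/r}}{4\pi|x|},\qquad 0\le G_r(x)\le\frac C{|x|+r}.$$

Put $\mu'=\operatorname{sgn}(\phi)\,\mu$. The Cauchy–Schwarz inequality in Fourier variables gives

$$\Big(\int\phi\,d\mu'\Big)^2\le\big(\|\nabla\phi\|_{L^2}^2+r^2\|\Delta\phi\|_{L^2}^2\big)\iint G_r(x-x')\,d\mu'(x)\,d\mu'(x') .$$

The double integral is at most $C\mathcal E_r(\mu)$. Also $r^2\|\Delta\phi\|_{L^2}^2\le\|\nabla\phi\|_{L^2}^2+r^4\|\nabla\Delta\phi\|_{L^2}^2$. This proves (4.4).

Now suppose that $\nu$ is a probability measure on $S^\sigma$ with $\iint d(z,z')^{-1}\,d\nu\,d\nu<\infty$.

First, $\nu$ gives no mass to any time slice. Otherwise some $S_t$ would carry a nonzero measure of finite Newtonian energy. Restrict that measure to a set of positive measure on which its potential is bounded. The result is a nonzero measure $\mu$ on $S_t$ with $\mu(B_r)\le Cr$, which contradicts $\mathcal H^1(S_t)=0$.

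Hence $(\nu\otimes\nu)\{t=t'\}=0$. By dominated convergence,

$$e_j:=\iint_{|t-t'|\le2^{-j}T}\frac{d\nu(z)\,d\nu(z')}{d(z,z')}\longrightarrow0\qquad(j\to\infty).$$

For $I\in\mathcal D_j$, let $\nu_I$ be the spatial marginal of the restriction of $\nu$ to $\overline\Omega\times I$, and let $r=|I|^{1/4}$. If $t,t'\in I$, then $d(z,z')\le|x-x'|+r$. Therefore $\sum_{I\in\mathcal D_j}\mathcal E_r(\nu_I)\le e_j$.

Fix $\zeta\in\mathbb R^3$. Apply (4.4) to $\phi=(U(s)-U_I)(\cdot-\zeta)$ and average over $s\in I$:

$$\int O_I(x-\zeta)\,d\nu_I(x)\le C\,(a_I+b_I)^{1/2}\,\mathcal E_r(\nu_I)^{1/2}.$$

Sum over $I\in\mathcal D_j$, using Cauchy–Schwarz and (4.2):

$$\int O_{I_j(t)}(x-\zeta)\,d\nu(x,t)\le C\,e_j^{1/2}\qquad\text{uniformly in }\zeta .$$

Integrating (4.3) against $\nu$ now gives

$$cJ\le C\|k\|_{L^1}\sum_{j=0}^Je_j^{1/2}=o(J),$$

a contradiction. So $S$ has zero parabolic 1-capacity.

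Finally, suppose $\dim_dS^\sigma>1$. Frostman's lemma then gives a probability measure on $S^\sigma$ with $\nu(B_r)\le Cr^\alpha$ for all $d$-balls and some $\alpha>1$. Such a measure has finite energy, which we have just excluded. Hence $\dim_dS\le1$. ∎

## 5. Proof of Theorem B

For $f=f_{\log}$ we have $f'(1-h)=-\log h+\psi(h)$, where $\psi(h)=\log(2-h)-2\kappa(1-h)$ is smooth on $[0,1]$. Given a constant $h_0\in(0,1)$ and a function $W$, put

$$h=h_0-\Delta W,\qquad y=1-h,\qquad w=f'(1-h_0)+\partial_tW .$$

Then $\partial_ty=\Delta w$. Wherever $0<h<1$, the second equation in (1.1) holds with

$$g=\tilde g+\psi(h)-\psi(h_0),\qquad \tilde g=\Delta h-\log(h/h_0)-\partial_tW .\tag{5.1}$$

We shall construct $W$ so that $h$ vanishes on a Cantor set, while the two unbounded terms in $\tilde g$ cancel.

**Step 1: the profile.** Fix an integer $L\ge16$ so large that the ball $B_{1/4}\subset\mathbb R^3$ contains $L$ disjoint closed balls of radius $1/L$. Put $\ell=2\log L$. Choose the following objects.

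* A radial function $p\in C_c^\infty(B_{1/2})$ with $p\le1$, $p=1$ on $B_{1/4}$ and $\int p=0$. By Newton's theorem, $p=\Delta P$ for some $P\in C_c^\infty(B_{1/2})$.
* A function $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$.
* A number $T_0>0$ with $\ell T_0\|\Delta\zeta\|_\infty\le\frac12$.
* A function $\eta\in C_c^\infty(-T_0,T_0)$ with $0\le\eta\le1$ and $\eta=1$ on $[-T_0/2,T_0/2]$.

Define

$$\Phi(x,t)=\eta(t)\big[(1-L^{-2})P(x)+\ell\,t\,\zeta(x)\big].$$

Call $\mathcal C=\overline B_1\times[-T_0,T_0]$ the *cell* and $\mathcal O=B_{1/4}\times(-T_0/2,T_0/2)$ its *core*. Since $p$ and $\Delta\zeta$ have disjoint supports,

$$1-\Delta\Phi\ge L^{-2}\ \text{ everywhere},\qquad 1-\Delta\Phi=L^{-2}\ \text{ and }\ \partial_t\Phi=\ell\ \text{ on }\mathcal O.\tag{5.2}$$

Consequently the function

$$G=-\Delta^2\Phi-\log(1-\Delta\Phi)-\partial_t\Phi$$

is smooth, is supported in the interior of $\mathcal C$, and *vanishes on $\mathcal O$*.

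**Step 2: the Cantor set.** Let $\delta_r(x,t)=(rx,r^4t)$. The core contains $L$ disjoint translates of $\delta_{1/L}\mathcal C$ in either of two patterns. In the *temporal* pattern all centres lie on $\{x=0\}$. In the *spatial* pattern all centres lie on $\{t=0\}$. Fix one pattern.

Let $r_n=r_0L^{-n}$, with $r_0$ small. Generation $0$ consists of one translate of $\delta_{r_0}\mathcal C$ contained in $Q$. Each cell of generation $n-1$ receives $N_n\in\{1,L\}$ children in its core: either the whole rescaled pattern, or only its first member. Thus the cells of generation $n$ are disjoint translates of $\delta_{r_n}\mathcal C$.

We choose the $N_n$ so that generation $n$ has

$$M_n=L^{\,n-\lfloor4\log_L(n+1)\rfloor}$$

cells. This is possible because $L\ge16$, so the integer part increases by $0$ or $1$ at each step. Then

$$c\,(n+1)^{-4}\le M_nr_n\le C\,(n+1)^{-4}.\tag{5.3}$$

Let $Z_n$ be the set of centres of generation $n$. Let $E$ be the set of points that lie in a cell of every generation. It is compact and has Lebesgue measure zero.

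**Step 3: the solution.** Put $h_0=r_0^2$ and

$$W=\sum_{n\ge0}W_n,\qquad W_n=\sum_{z\in Z_n}r_n^4\,\Phi\big(\delta_{1/r_n}(\cdot-z)\big),\qquad g_n=\sum_{z\in Z_n}G\big(\delta_{1/r_n}(\cdot-z)\big).$$

The series for $W$ is locally finite outside $E$. By (5.2), on each cell of generation $n$,

$$h_0-\sum_{i<n}\Delta W_i=r_n^2,\qquad\sum_{i<n}\partial_tW_i=n\ell=-\log(r_n^2/h_0).$$

On such a cell with its children removed, we therefore have

$$h=r_n^2(1-\Delta\Phi),\qquad\tilde g=G,$$

where $\Delta\Phi$ and $G$ are evaluated in the rescaled variables. For small $r_0$ it follows that $0<h<1$ outside $E$. The series for $h$ converges uniformly, and $h=0$ on $E$. Thus $S=E$.

Since $G$ vanishes on the core, $\tilde g=\sum_ng_n$ outside $E$, with at most one nonzero term at each point. Hence $g\in L^\infty(Q)$.

Scaling gives

$$\|\partial_tW_n\|_{L^\infty(0,T;V)}^2+\|\Delta W_n\|_{L^\infty(0,T;H^2)}^2+\|\partial_t\Delta W_n\|_{L^2(0,T;V)}^2\le CM_nr_n .$$

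By (5.3), the square roots of these bounds are summable. Therefore $w\in L^\infty(0,T;V)$ and $y\in L^\infty(0,T;H^2)\cap H^1(0,T;V)$. Moreover $f'(y)=w+g+\Delta y\in L^2(Q)$. So $(y,w)$ is a weak solution. Outside the cell of generation $0$, it is constant and $g=0$.

**Step 4: time regularity of $g$.** We have $\psi(h)\in H^1(0,T;L^2(\Omega))$. It remains to show that $\sum_n\|\partial_tg_n\|_{L^2(0,T;V^*)}<\infty$. We use

$$\|\phi\|_{V^*}^2\le C\iint\frac{|\phi(x)|\,|\phi(x')|}{|x-x'|}\,dx\,dx'\qquad\text{and}\qquad|\partial_tg_n|\le Cr_n^{-4}.$$

In both patterns, the time intervals of two cells of generation $n$ are either equal or disjoint. Write $z'\sim z$ when they are equal, and let $x_z$ be the spatial component of $z$. Then

$$\int_0^T\|\partial_tg_n\|_{V^*}^2\,dt\le Cr_n^{2}\sum_{z\in Z_n}\ \sum_{z'\sim z}\frac1{|x_z-x_{z'}|+r_n}.$$

In the temporal pattern the inner sum equals $1/r_n$. In the spatial pattern, two cells whose ancestors first differ in generation $i$ have centres at distance at least $cr_i$. For a given $z$ there are at most $LM_n/M_i$ such centres $z'$. In both cases, by (5.3), the inner sum is at most

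$$C\sum_{i=0}^n\frac{M_n}{M_ir_i}\le CM_n(n+1)^5 .$$

Hence

$$\|\partial_tg_n\|^2_{L^2(0,T;V^*)}\le C(M_nr_n)^2(n+1)^5\le C(n+1)^{-3}.$$

The square roots are summable, so $g\in H^1(0,T;V^*)$.

**Step 5: dimensions.** Let $\nu$ be the probability measure on $E$ that gives mass $1/M_n$ to each cell of generation $n$. A $d$-ball of radius $r_n$ meets a bounded number of these cells. By (5.3), its mass is at most $Cr_n(n+1)^4$. The mass distribution principle gives $\dim_dE\ge1$.

In the temporal pattern $E=\{x_0\}\times E'$, so $\dim_{\mathcal H}E'\ge1/4$. In the spatial pattern $E$ lies in a single time slice, where it has Euclidean dimension at least $1$.

Finally, carry out the construction in two disjoint cells of generation $0$, one with each pattern. The resulting solution satisfies all three lower bounds. Theorem A gives the matching upper bounds. ∎

## 6. The multiplier in the boundary control problem

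Consider (1.1) with (D), with $g=0$ and a fixed initial datum. The problem studied in [5] is to minimize

$$\frac{b_Q}2\|y-z_Q\|_{L^2(Q)}^2+\frac{b_\Gamma}2\|y-z_\Gamma\|_{L^2(\Gamma_T)}^2+\frac{b_0}2\|u\|_{L^2(\Gamma_T)}^2$$

over

$$\mathcal U_{\rm ad}=\{u\in H^1(0,T;L^2(\Gamma)):\ u_{\min}\le u\le u_{\max},\ \|\partial_tu\|_{L^2(\Gamma_T)}\le M_0\},$$

where $u_{\min},u_{\max}\in L^\infty(\Gamma_T)$. We assume the hypotheses of [5, §2], with potentials defined on $(-1,1)$, together with (H1).

Let $\mathcal X$ be the space of $v\in L^2(0,T;\mathcal V)$ such that

$$\partial_tv\in L^2(0,T;V^*),\qquad\partial_tv_\Gamma\in L^2(0,T;H^1(\Gamma)^*),\qquad v(0)=0,\quad v_\Gamma(0)=0,$$

with its natural norm. Let $\mathcal W_0=\mathcal X\cap L^2(0,T;\mathcal V_0)$.

**The result of [5].** Let $\bar u$ be an optimal control with state $\bar y$. Then there are $q\in L^2(0,T;\mathcal V_0)$ and $\Lambda\in\mathcal W_0^*$ such that

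$$\begin{aligned}&\int_0^T\big(\langle\partial_tv,\mathcal Nq\rangle+\langle\partial_tv_\Gamma,q_\Gamma\rangle_\Gamma+[q,v]\big)\,dt+\Lambda(v)\\&\qquad=b_Q\int_Q(\bar y-z_Q)v+b_\Gamma\int_{\Gamma_T}(\bar y-z_\Gamma)v\qquad\text{for all }v\in\mathcal W_0,\end{aligned}\tag{6.1}$$

$$\int_{\Gamma_T}(q_\Gamma+b_0\bar u)(u-\bar u)\ge0\qquad\text{for all }u\in\mathcal U_{\rm ad}.\tag{6.2}$$

In [5, §3] the pair $(q,\Lambda)$ is obtained along a sequence of viscosities $\varepsilon\to0$. The viscous states $y^\varepsilon$ correspond to controls in $\mathcal U_{\rm ad}$. Together with their adjoint states $q^\varepsilon$, they have the following properties.

* (a) $\int_0^T|(y^\varepsilon)'|_\varepsilon^2\,dt\le C$, and $y^\varepsilon\to\bar y$ in $C([0,T];L^2(\Omega))$.
* (b) $q^\varepsilon\rightharpoonup q$ in $L^2(0,T;\mathcal V_0)$.
* (c) $\Lambda^\varepsilon(v):=\int_Qf''(y^\varepsilon)q^\varepsilon v+\int_{\Gamma_T}f_\Gamma''(y^\varepsilon)q^\varepsilon v\to\Lambda(v)$ for every $v\in\mathcal W_0$.
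* (d) $\Lambda^\varepsilon(q^\varepsilon)\le C$, by the energy identity for the viscous adjoint equation.

Let $S$ be the singular set of $\bar y$. Let $\mathcal W_{\rm reg}$ consist of those $v\in\mathcal W_0$ that vanish near $t=0$ and in a neighbourhood of $S$.

**Theorem C.** *The space $\mathcal W_{\rm reg}$ is dense in $\mathcal W_0$, and*

$$\Lambda(v)=\int_Qf''(\bar y)\,q\,v+\int_{\Gamma_T}f_\Gamma''(\bar y)\,q\,v\qquad\text{for all }v\in\mathcal W_{\rm reg}.\tag{6.3}$$

*Thus $\Lambda$ is uniquely determined by $\bar y$ and $q$, and (6.1)–(6.2) contain no free multiplier. Moreover,*

$$\int_Q|f''(\bar y)|\,q^2+\int_{\Gamma_T}|f_\Gamma''(\bar y)|\,q^2<\infty .$$

*Proof.* **Identification.** By (a), the estimate (2.3) holds for $y^\varepsilon$ uniformly in $\varepsilon$. So $y^\varepsilon\to\bar y$ uniformly on $\overline\Omega\times[\sigma,T]$ for each $\sigma>0$. On every compact set $K\subset(\overline\Omega\times(0,T])\setminus S$, it follows that $f''(y^\varepsilon)\to f''(\bar y)$ and $f_\Gamma''(y^\varepsilon)\to f_\Gamma''(\bar y)$ uniformly. Together with (b) and (c), this proves (6.3).

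By (b) and (d),

$$\int_Q(f''(y^\varepsilon)+\theta)|q^\varepsilon|^2+\int_{\Gamma_T}(f_\Gamma''(y^\varepsilon)+\theta)|q^\varepsilon|^2\le C,$$

and the integrands are nonnegative. Restrict the integrals to $K$, use weak lower semicontinuity, and then let $K$ exhaust the complement of $S$. This proves the last assertion.

**Density.** Let $v\in\mathcal W_0$. Its extension by zero to negative times has the same regularity, so its forward translates in time converge to $v$ in $\mathcal W_0$. We may therefore assume that $v=0$ for $t\le2\sigma$, for some $\sigma>0$.

By Lemma 3, the spatial projection $\Pi$ of $S^\sigma$ is a compact subset of $\Omega$. Choose $\varphi\in C_c^\infty(\Omega)$ equal to $1$ near $\Pi$. Then $(1-\varphi)v\in\mathcal X$ already vanishes near $S$.

Reflect $\varphi v$ evenly across $t=T$ and mollify in space and time. This approximates $\varphi v$ in $\mathcal X$ by smooth functions $\tilde v$ that vanish near $\Gamma$ and for $t\le3\sigma/2$. Fix such a $\tilde v$.

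By Theorem A, $\dim_dS^\sigma<3/2$. Given $\eta>0$, we can thus cover $S^\sigma$ by finitely many open sets

$$\{|x-x_i|<r_i,\ |t-t_i|<r_i^4\},\qquad r_i<1,\qquad\sum_ir_i^{3/2}\le\eta .$$

Fix $\chi\in C_c^\infty(\mathbb R^4;[0,1])$ equal to $1$ on $B_1\times(-1,1)$, and put

$$\chi_i(x,t)=\chi\Big(\frac{x-x_i}{r_i},\frac{t-t_i}{r_i^2}\Big),\qquad\chi^\eta=1-\prod_i(1-\chi_i).$$

The time scale here is $r_i^2\ge r_i^4$, so $\chi^\eta=1$ near $S^\sigma$. By scaling,

$$\|\chi_i\|_{L^2(0,T;V)}+\|\partial_t\chi_i\|_{L^2(0,T;L^{6/5}(\Omega))}\le Cr_i^{3/2}.$$

The function $\chi^\eta$ and its first derivatives are bounded in absolute value by the sums of those of the $\chi_i$. Since $L^{6/5}(\Omega)\subset V^*$, we obtain $\|\tilde v\chi^\eta\|_{\mathcal X}\le C_{\tilde v}\,\eta$.

Hence $v$ is a limit in $\mathcal X$ of functions of the form

$$v_n=(1-\varphi)v+\tilde v\,(1-\chi^\eta).$$

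Each $v_n$ vanishes for $t\le3\sigma/2$ and near $S^\sigma$.

It remains to restore the zero mean. Choose $\zeta\in C_c^\infty(\Omega\setminus\Pi)$ with $\int_\Omega\zeta=1$. The map $z\mapsto z-\zeta\int_\Omega z$ is continuous from $\mathcal X$ to $\mathcal W_0$. It fixes $v$ and sends each $v_n$ into $\mathcal W_{\rm reg}$. This proves the density. ∎
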